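# Effective descent for distributive lattices and Heyting algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the effective descent morphisms of Priestley spaces, answering a question of Janelidze and Sobral. We also prove that every embedding of Heyting algebras is an effective codescent morphism, both among all Heyting algebras and among finitely presented ones. Exactly six nontrivial varieties of Heyting algebras have the property that all their embeddings are effective codescent morphisms.

## 1. Introduction

Let $p:E\to B$ be a morphism in a category with pullbacks. A *descent datum* consists of morphisms $\gamma:C\to E$ and $E\times_BC\to C$, the latter written $(e,c)\mapsto e\cdot c$, such that
$$\gamma(e\cdot c)=e,\qquad \gamma(c)\cdot c=c,\qquad e\cdot(e'\cdot c)=e\cdot c .$$
Every object $X$ over $B$ gives a datum $E\times_BX$. We call $p$ a *descent morphism* if this comparison functor is fully faithful, and an *effective descent morphism* if it is an equivalence. *Codescent* is the dual notion.

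The category of Priestley spaces is isomorphic to that of spectral spaces and dual to that of bounded distributive lattices. So these three categories have the same descent problem.

### Previous results

For preorders, a map is an effective descent morphism exactly when it lifts all triples $b_0\le b_1\le b_2$ [6]. For Stone spaces, the effective descent morphisms are the surjections (a theorem of Makkai; see [7]).

Dias and Sobral [3] characterized the descent morphisms of Priestley spaces. Janelidze and Sobral [8] then asked *What are effective descent morphisms of Priestley spaces?* They solved two special cases: maps with finite codomain, and maps that are both open and order-open.

For Heyting algebras, every embedding is a codescent morphism, by strong amalgamation (Zangurashvili [17]). Effectiveness is the finitary analogue of the Joyal–Tierney theorem on open surjections of locales [9]. Finitary descent theorems conjectured by Pitts were proved by Zawadowski for pretoposes and by Makkai for Boolean pretoposes; see [1]. Related exactness questions for profinite algebras are studied in [2]. To my knowledge, effectiveness for Heyting algebras was unknown, even for finitely presented ones.

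### New results

A chain $K\subseteq B$ *lifts* along $p$ if there is a monotone map $s:K\to E$ with $ps=\mathrm{id}_K$. Continuity of $s$ is not required. Equivalently, $K$ is contained in the image of a chain of $E$.

**Theorem A.** *For a morphism $p:E\to B$ of Priestley spaces, the following are equivalent.*

* *(a) $p$ is an effective descent morphism.*
* *(b) Every chain in $B$ with at most three points lifts, and every nonempty chain in $B$ has a nonempty relatively open subset that lifts.*
* *(c) Every chain in $B$ with at most two points lifts, and every closed chain with at least three points has an interval $[x,y]$ with at least three points that lifts.*

The first two parts of the following corollary extend the two cases of [8].

**Corollary.**

1. *If all finite chains lift, then $p$ is an effective descent morphism. This applies to every surjection with going-up or going-down, whether open or not.*
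2. *Lifting chains with at most three points suffices for effective descent of all maps into $B$ if and only if $B$ contains no chain isomorphic to $\mathbb Q$.*
3. *The power $p^{\mathbb N}$ is an effective descent morphism if and only if $p$ lifts all finite chains.*

Maksimova [10] proved that exactly seven nontrivial varieties of Heyting algebras have the amalgamation property. They are described by the following conditions on Esakia duals. If a poset satisfies one of these conditions, its algebra of upsets lies in the corresponding variety.

| Variety | Condition |
|---|---|
| $\mathsf{HA}$ | none |
| $\mathsf{KC}$ | every ${\uparrow}w$ has a greatest element |
| $\mathsf{LC}$ | every ${\uparrow}w$ is a chain |
| $\mathsf{BD}_2$ | there is no three-element chain |
| $\mathsf G_3$ | the conditions for both $\mathsf{LC}$ and $\mathsf{BD}_2$ |
| $\mathsf{BA}$ | the order is equality |
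| $\mathsf{Fork}$ | as for $\mathsf{BD}_2$, and every ${\uparrow}w$ has at most three points |

**Theorem B.** *Every embedding of Heyting algebras is an effective codescent morphism in $\mathsf{HA}$. More generally, all embeddings in a nontrivial variety $\mathcal V$ of Heyting algebras are effective codescent morphisms in $\mathcal V$ if and only if $\mathcal V$ is one of*
$$\mathsf{HA},\ \mathsf{KC},\ \mathsf{LC},\ \mathsf{BD}_2,\ \mathsf G_3,\ \mathsf{BA}.$$
*In these six cases the same holds in the category of finitely presented $\mathcal V$-algebras.*

Theorem B is not a special case of Theorem A, because pushouts of Heyting algebras differ from pushouts of lattices.

### Method

There is a parallel with the duality of Yang and Zhang [16]. They represent two interacting lattices by a space of pairs of prime filters subject to finitary constraints, and obtain enough such pairs by a cut argument. Two of our steps resemble this. In Lemma 2, a cut argument produces related pairs of points. In Section 5, pairs consisting of a prime filter and a finite type give extensions of a Heyting algebra in which equations can be solved functorially.

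Pairing points with types also goes back to the semantic proofs [5, 15] of Pitts's uniform interpolation theorem [12]. The order used for (a)⇒(c) is modelled on Stralka's example [14]. Proposition 3 follows the familiar strategy of splitting a map after applying an exact functor; compare [11].

We use standard Priestley and Esakia duality [4, 13].

## 2. Chains and jumps

In a compact Hausdorff space with a closed partial order, the closure of a chain is a chain. A closed chain carries its order topology, and its nonempty closed subsets have least and greatest elements. A *jump* of a chain is a pair $u<v$ with no point of the chain strictly between.

**Lemma 1.** *Let $K$ be a compact linearly ordered space, let $x\le y$ in $K$, and let $U$ be clopen with $x\in U$ and $y\notin U$. Then $[x,y]$ has a jump $(u,v)$ with $u\in U$ and $v\notin U$. Consequently, a continuous map from $K$ to a Priestley space that is monotone on jumps is monotone.*

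*Proof.* Take $v=\min([x,y]\setminus U)$ and $u=\max([x,v]\cap U)$. For the last statement, apply this to preimages of clopen upsets. ∎

Let $R$ be a closed reflexive relation on a Stone space $X$. An *$R$-upset* is a set closed under $R$-successors. Write $x\preceq y$ if every clopen $R$-upset containing $x$ contains $y$. This is a closed preorder containing $R$. If it is antisymmetric, then $(X,\preceq)$ is a Priestley space.

A *path* from $x$ to $y$ is a closed $\preceq$-chain, with least element $x$ and greatest element $y$, all of whose jumps belong to $R$.

**Lemma 2.** *Suppose that $\preceq$ is antisymmetric and $x\preceq y$. Then there is an inclusion-minimal path from $x$ to $y$.*

*Proof.* Let $K$ be a maximal chain in the $\preceq$-interval $[x,y]$. It is closed and contains $x$ and $y$. Let $(u,v)$ be a jump of $K$. By maximality, no point of $X$ lies strictly between $u$ and $v$.

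Fix a clopen $R$-upset $c$ with $v\in c$ and $u\notin c$. For clopen $R$-upsets $a\ni u$ and $b\not\ni v$, put
$$Z_{a,b}=R\cap\big((a\setminus c)\times(c\setminus b)\big).$$
If $Z_{a,b}$ were empty, then $(a\setminus c)\cup b$ would be a clopen $R$-upset containing $u$ but not $v$. This contradicts $u\preceq v$.

The $Z_{a,b}$ thus form a filtered family of nonempty compact sets. A common point $(u',v')$ satisfies $u\preceq u'\preceq v'\preceq v$, with $u'\notin c$ and $v'\in c$. Hence $(u,v)=(u',v')\in R$, and $K$ is a path.

By Zorn's lemma, it remains to show that the intersection of a nested family of paths $K_i$ from $x$ to $y$ is a path. Let $(u,v)$ be a jump of the intersection, and choose $c$ as before. The sets
$$\{(u',v')\in R\cap K_i^2:\ u\preceq u',\ v'\preceq v,\ u'\notin c,\ v'\in c\}$$
are compact and nested, and they are nonempty by Lemma 1. A common point must equal $(u,v)$. So $(u,v)\in R$. ∎

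## 3. Proof of Theorem A and its corollary

### (a) implies (c)

Pullback along $p$ reflects isomorphisms. Applying this to $\emptyset\to\{b\}$ shows that $p$ is surjective. Applying it to the bijection from a two-point antichain onto $\{b<b'\}$ shows that two-point chains lift.

Let $K\subseteq B$ be a closed chain in which no interval $[x,y]$ with at least three points lifts. We show that $|K|\le2$.

Let $J\subseteq K^2$ consist of the diagonal and the jumps. It is closed, since having a point strictly between is an open condition on pairs. On $C=p^{-1}(K)$ define the closed reflexive relation
$$e\,R\,e'\iff e\le e'\ \text{ and }\ (pe,pe')\in J .$$
The associated preorder $\preceq$ is contained in the order of $E$, so it is antisymmetric.

Suppose that $e\preceq e'$, and let $M$ be a path from $e$ to $e'$. Then $p(M)$ is the whole interval $[pe,pe']$ of $K$. Indeed, if it omitted a point $z$, the set $\{m\in M:pm<z\}$ would be clopen in $M$. Lemma 1 would give a jump $(u,v)$ of $M$ with $pu<z<pv$, contradicting $uRv$.

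So $[pe,pe']$ lifts, and therefore has at most two points. This means $eRe'$. Hence $R={\preceq}$, and $(C,R)$ is a Priestley space.

The inclusion $C\to E$ and the action $e\cdot c=e$ form a descent datum. By (a), $C\cong E\times_BX$ over $E$ for some Priestley space $X$ over $B$. Since $p$ is surjective, $X\to B$ is a homeomorphism onto $K$. Since two-point chains lift, the order of $X$ corresponds to $J$.

Thus $(K,J)$ is a Priestley space. By Lemma 1, the identity $(K,\le)\to(K,J)$ is monotone. This forces $|K|\le 2$.

### (c) implies (b)

Three-point chains lift by (c). Let $K$ be a nonempty chain. If $\overline K$ is finite, any point of it is open in it and lifts. Otherwise (c) gives a nonempty open interval of $\overline K$ that lifts. In either case we have an open subset of $\overline K$ that lifts and meets $K$.

### (b) implies (a)

For $X$ over $B$, the projection $E\times_BX\to X$ is a topological quotient map and is surjective on pairs $x\le x'$. A morphism of descent data $E\times_BX\to E\times_BY$ has the form $1\times g$ for a unique function $g$ over $B$. This $g$ is therefore continuous and monotone. So the comparison functor is fully faithful.

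Now let $C$ be a descent datum.

**Step 1: descent to a compact ordered space.** The pairs $(c,e\cdot c)$ form a closed equivalence relation on $C$. Its quotient $X$ is compact Hausdorff and has an induced continuous map $f:X\to B$. The map $c\mapsto(\gamma c,[c])$ is a continuous bijection $C\to E\times_BX$, hence a homeomorphism. We identify these spaces. The action is then $e'\cdot(e,x)=(e',x)$.

Let $\le$ on $X$ be the image of the order of $C$. It is closed and reflexive, and $f$ preserves it. Monotonicity of $\gamma$ and of the action gives
$$(e,x)\le(e',x')\text{ in }C\iff e\le e'\text{ and }x\le x'.\tag{1}$$
By (1), each fibre of $f$ is isomorphic to a fibre of $\gamma$, so it is a Priestley space. It follows that $\le$ is antisymmetric. It is transitive by (1) and the lifting of chains with at most three points.

Connected subsets of $X$ lie in fibres of $f$, so $X$ is a Stone space. Let $\preceq$ be the preorder associated with $R={\le}$. It remains to prove that ${\preceq}={\le}$. Note that $f$ is $\preceq$-monotone, because $B$ is a Priestley space.

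**Step 2: $\preceq$ is antisymmetric.** It suffices to extend each clopen upset of a fibre $f^{-1}(b)$ to a clopen upset of $X$. First extend it to a clopen set $U\subseteq X$. The compact set
$$Z=\{(fx,fy):x\le y,\ x\in U,\ y\notin U\}$$
omits $(b,b)$. Choose clopen upsets $N,N'$ of $B$ with $b\in N\setminus N'$ and $(N\setminus N')^2\cap Z=\emptyset$. Then $(U\cap f^{-1}N)\cup f^{-1}N'$ is the required clopen upset.

**Step 3: ${\preceq}={\le}$.** Let $x_0\preceq x_1$, and let $K$ be a minimal path from $x_0$ to $x_1$. Then
$$\text{if }x\prec y\text{ in }K\text{ and }x\le y,\text{ then }(x,y)\text{ is a jump of }K.\tag{2}$$
Otherwise, deleting the points strictly between $x$ and $y$ would give a smaller path.

Suppose that $K'=K\setminus\{x_0,x_1\}$ is nonempty. It has no isolated point. Indeed, such a point $z$ would have an immediate predecessor $x$ and an immediate successor $y$ in $K$, and $x\le z\le y$ would contradict (2).

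Apply (b) to the chain $f(K')$. We obtain a nonempty open subset of $K'$ whose image lifts. Since $K'$ has no isolated points, this subset contains an interval $I=[x,y]$ of $K$ with at least three points. Let $s:f(I)\to E$ be a lift, and put
$$M=\overline{\{(sfz,z):z\in I\}}\subseteq E\times_BI .$$
This is a closed chain for the product of $\le$ and $\preceq$, and it projects onto $I$. Hence each jump of $M$ projects to an equality or to a jump of $I$.

By (1), the inclusion $M\to C$ is monotone on jumps. Since $C$ is a Priestley space, Lemma 1 shows that it is monotone. Therefore $x\le y$, contradicting (2).

So $K=\{x_0,x_1\}$, and $x_0\le x_1$. ∎

### Proof of the corollary

**1.** If all finite subchains of $K$ lift, then $K$ lifts, by compactness of $\prod_{b\in K}p^{-1}(b)$. So (b) holds.

**2.** Suppose that chains with at most three points lift, but (b) fails for a chain $K$. Then $\overline K$ has no isolated points, so its nonempty open intervals are infinite. Each such interval $(x,y)$ therefore contains a point $z$ with $(x,z)$ and $(z,y)$ both nonempty. Iterating gives a copy of $\mathbb Q$.

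Conversely, let $(x_q)_{q\in\mathbb Q\cap(0,1)}$ be strictly increasing in $B$, with closure $K$. The map $x\mapsto\sup\{q:x_q\le x\}$ is a continuous surjection $K\to[0,1]$. By compactness there is a minimal closed subset $K_0$ mapping onto $[0,1]$. Minimality implies that $K_0$ has no isolated points.

Let $B_3$ be the Stone space of triples $b_0\le b_1\le b_2$, ordered by equality. Evaluation $B_3\times\{0<1<2\}\to B$ lifts exactly the chains with at most three points. So (b) fails for $K_0$.

**3.** If $p$ lifts all finite chains, so does $p^{\mathbb N}$, and part 1 applies.

Suppose that $b_0<\dots<b_n$ does not lift. If $n=0$, then $p^{\mathbb N}$ is not surjective. Otherwise index the factors by rational tuples $q_1<\dots<q_n$. For irrational $t$, define $x(t)\in B^{\mathbb N}$ by
$$x(t)_{\bar q}=b_{\#\{i\,:\,q_i<t\}} .$$
This map is continuous and monotone. A nonempty relatively open subset of its image contains $x(t)$ for all irrational $t$ in some interval. It therefore projects onto $\{b_0,\dots,b_n\}$ in some coordinate, and cannot lift. ∎

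## 4. A criterion for effective codescent

Let $\mathcal V$ be any finitary variety, and let $A\to H$ be a homomorphism in it. We work in the category $A/\mathcal V$ of $A$-algebras. Write $*$ for its coproduct, $\iota$ for the coprojections, and $[-,-]$ for copairing.

A descent datum now consists of $\gamma:H\to D$ and $\rho:D\to H*D$. For $e:H\to Y$ and $c:D\to Y$, put $e\cdot c=[e,c]\rho$. This operation is natural in $Y$, and $\rho=\iota_H\cdot\iota_D$. The axioms are
$$(e\cdot c)\gamma=e,\qquad (c\gamma)\cdot c=c,\qquad e\cdot(e'\cdot c)=e\cdot c.\tag{3}$$

The comparison functor sends $X$ to $H*X$, with $e\cdot[e',x]=[e,x]$. Its right adjoint sends $D$ to the equalizer $m:D_0\to D$ of $\rho$ and $\iota_D$. In particular, $(e\cdot c)m=cm$. The unit is $\iota_X:X\to(H*X)_0$, and the counit is $k=[\gamma,m]:H*D_0\to D$.

A *cover of $A$* is a functor $T:A/\mathcal V\to A/\mathcal V$ with a natural transformation $\eta:1\to T$ such that:

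* **(T1)** $T$ preserves equalizers.
* **(T2)** Each $\eta_X$ is injective. Moreover, for $\theta:Y\to X$ and $x\in X$, if $\eta_X(x)\in\operatorname{im}T\theta$, then $x\in\operatorname{im}\theta$.

**Proposition 3.** *Suppose that every finite system of equations over $A$ that is solvable in $H$ is solvable in $TA$ for some cover $T$. Then $A\to H$ is an effective codescent morphism in $\mathcal V$. If $A$ and $H$ are finitely presented, it is also one among finitely presented algebras.*

*Proof.* For each finite part $\Delta$ of the positive diagram of $H$ over $A$, choose a cover $T_\Delta$ and a solution of $\Delta$ in $T_\Delta A$. Take an ultrafilter containing all the sets $\{\Delta':\Delta'\supseteq\Delta\}$. Let $TX$ be the ultraproduct of the $T_\Delta X$.

Both (T1) and (T2) pass to ultraproducts, so $T$ is a cover. The chosen solutions define an $A$-homomorphism $H\to TA$. Composing with $TA\to TX$ gives maps $\sigma_X:H\to TX$ such that $T\theta\circ\sigma_Y=\sigma_X$ for all $\theta:Y\to X$.

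*The unit is bijective.* Since $[\sigma_X,\eta_X]\iota_X=\eta_X$, it is injective. For $z\in(H*X)_0$ we have, in $T(H*X)$,
$$\eta(z)=(\sigma\cdot\eta)(z)=[\sigma,\eta\iota_X](z)=T\iota_X\big([\sigma_X,\eta_X](z)\big).$$
By (T2), $z\in\operatorname{im}\iota_X$.

*The counit is bijective.* Put $u=\sigma_D\cdot\eta_D:D\to TD$. By (3),
$$T\rho\circ u=\sigma\cdot(\eta\rho)=\sigma\cdot\big((\eta\iota_H)\cdot(\eta\iota_D)\big)=\sigma\cdot(\eta\iota_D)=T\iota_D\circ u .$$
By (T1), $u=Tm\circ v$ for some $v:D\to TD_0$, and $Tm$ is injective. Since $um=\eta_Dm=Tm\circ\eta_{D_0}$, we get $vm=\eta_{D_0}$. Define
$$w=(\eta\iota_H)\cdot(T\iota_{D_0}\circ v):D\to T(H*D_0).$$
Then $w\gamma=\eta\iota_H$ and $wm=T\iota_{D_0}\circ vm=\eta\iota_{D_0}$. Hence $wk=\eta$, and $k$ is injective. Also
$$Tk\circ w=(\eta_D\gamma)\cdot u=(\eta_D\gamma)\cdot\eta_D=\eta_D .$$
By (T2), $k$ is surjective. So the comparison functor is an equivalence.

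*Finite presentation.* Suppose that $A$, $H$ and $D\cong H*D_0$ are finitely presented. We must show that $D_0$ is too.

There is a finitely presented $A$-algebra $P$ and a map $\theta:P\to D_0$ such that $1*\theta$ is surjective. Given $x\in D_0$, write $\iota_{D_0}(x)=(1*\theta)(z)$. Then $\eta(x)=T\theta([\sigma_P,\eta_P](z))$. By (T2), $\theta$ is surjective.

The kernel of $1*\theta$ is finitely generated, and it is generated by the image of $\ker\theta$. So it is generated by the image of a finite set $\Theta\subseteq\ker\theta$. Thus $H*-$ sends $P/\langle\Theta\rangle\to D_0$ to an isomorphism. By the equivalence just proved, $H*-$ reflects isomorphisms. Hence $D_0\cong P/\langle\Theta\rangle$. ∎

## 5. Covers of Heyting algebras

Write $W_X$ for the Esakia space of a Heyting algebra $X$, and identify $X$ with the clopen upsets of $W_X$. We use three standard facts:

* Homomorphisms are dual to continuous *p-morphisms*, that is, maps $g$ with $g({\uparrow}w)={\uparrow}g(w)$. Embeddings are dual to surjections.
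* The downset of a clopen set is clopen.
* Each point of a closed set $Z$ lies below a point of $\max Z$, the set of maximal points of $Z$.

Write $\operatorname{Up}(S)$ for the Heyting algebra of all upsets of a poset $S$.

Fix a variety $\mathcal V$ of Heyting algebras and $A\in\mathcal V$. A *pattern* over $A$ is a finite poset $F$ with a finite list of triples $(g,a,a')\in F\times A\times A$, each marked *full* or *top*. For an $A$-algebra $X$, read $a$ and $a'$ as clopen upsets of $W_X$, and put
$$S_X=\bigcup_{\text{full}}(a\setminus a')\times\{g\}\ \cup\ \bigcup_{\text{top}}\max(a\setminus a')\times\{g\}\ \subseteq\ W_X\times F .$$
Give $S_X$ the product order, and let $\pi:S_X\to W_X$ be the projection. Let $TX$ be the set of traces on $S_X$ of clopen upsets of $W_X\times F$.

**Lemma 4.** *Suppose that, for every $X\in A/\mathcal V$, the map $\pi$ is a surjective p-morphism and $\operatorname{Up}(S_X)\in\mathcal V$. Then $TX$ is a Heyting subalgebra of $\operatorname{Up}(S_X)$, and $T$ is a cover with $\eta=\pi^{-1}$.*

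*Proof.* The clopen upsets of $W_X\times F$ are the monotone maps $u:F\to X$. They form a Heyting algebra $X^F$, with pointwise lattice operations and
$$(u\to v)(f)=\bigwedge_{g\ge f}\big(u(g)\to v(g)\big).$$

Put $ju=\{z\in W_X\times F:{\uparrow}z\cap S_X\subseteq u\}$. Its slice at $f$ is the meet, over the listed triples $(g,a,a')$ with $g\ge f$, of
$$a\to(u(g)\vee a')\quad\text{(full)},\qquad \big(a\wedge(u(g)\to a')\big)\to a'\quad\text{(top)}.$$
For the second formula, note that a maximal point of $a\setminus a'$ belongs to $u(g)\to a'$ exactly when it is outside $u(g)$. Thus $ju\in X^F$, and $j$ is given by polynomials over $A$ that do not depend on $X$.

The sets $u$ and $ju$ have the same trace, and $ju$ depends only on that trace. The implication in $\operatorname{Up}(S_X)$ between the traces of $u$ and $v$ is the trace of $u\to jv$. So $TX$ is a Heyting subalgebra, and
$$TX\cong\{u\in X^F:ju=u\}.$$

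In this description, $TX$ is defined by equations over $A$ in a finite power of $X$. Its operations are polynomial, and so is the homomorphism $\eta(x)=j(\text{constant }x)$. Applying $A$-homomorphisms coordinatewise therefore makes $T$ an equalizer-preserving functor and makes $\eta$ natural.

Finally, $r(u)=\bigwedge_fu(f)$ is a natural family of functions $TX\to X$. Surjectivity of $\pi$ gives $r\eta=\mathrm{id}$, so $\eta$ is injective. If $\eta(x)=T\theta(y)$, then $x=\theta(r(y))$. This proves (T2). ∎

**Lemma 5.** *Every embedding $A\subseteq H$ in $\mathsf{HA}$ or $\mathsf{KC}$ satisfies the hypothesis of Proposition 3.*

*Proof.* A finite system can be written as one equation $\varphi(\bar y)=1$, with constants from $A$. Let $\bar h$ solve it in $H$. Let $\Sigma$ be a finite set of formulas, closed under subformulas, that contains $\varphi$ and $\neg\neg y$ for each variable $y$ in $\bar y$.

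Write $p:E\to B$ for the dual of $A\subseteq H$. For $e\in E$, define its *type*
$$\tau(e)=\{\psi\in\Sigma:e\in\psi(\bar h)\}.$$
Let $F=\tau(E)$, ordered by inclusion. By downward recursion on $f\in F$, define subsets of $B$:
$$\begin{aligned}
P_f&=\{b:\ b\in a\Leftrightarrow a\in f\text{ for every constant }a\in\Sigma\},\\
N_f&=P_f\cap\bigcap_{\substack{(\psi\to\chi)\in\Sigma\setminus f\\ \psi\notin f}}{\downarrow}\bigcup\{Q_g:g>f,\ \psi\in g,\ \chi\notin g\},\\
Q_f&=\Big\{b\in N_f:\ {\uparrow}b\subseteq N_f\cup\bigcup_{g>f}Q_g\Big\}.
\end{aligned}$$
All these sets are clopen, because downsets of clopen sets are clopen. Each $Q_f$ is thus a finite union of sets $a\setminus a'$. We obtain a pattern of full triples with
$$S_X=\{(w,f):\beta(w)\in Q_f\},$$
where $\beta:W_X\to B$ is the structure map.

*The projection $\pi$ is surjective.* We show by downward induction that $p(\tau^{-1}f)\subseteq Q_f$. Let $\tau(e)=f$. Clearly $pe\in P_f$. Suppose that $(\psi\to\chi)\in\Sigma\setminus f$ and $\psi\notin f$. Some $e'\ge e$ has a type $g$ containing $\psi$ but not $\chi$. Then $g>f$, so $pe'\in Q_g$. This proves $p(\tau^{-1}f)\subseteq N_f$.

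Every point above $pe$ has the form $pe'$ with $e'\ge e$. It lies in $N_f$ if $\tau(e')=f$, and in $Q_{\tau(e')}$ otherwise. Hence $pe\in Q_f$. Since $p$ is surjective, the $Q_f$ cover $B$.

*The projection $\pi$ is a p-morphism.* If $b\in Q_f$ and $b\le b'$, the definition of $Q_f$ gives $b'\in Q_g$ for some $g\ge f$.

*The equation is solved.* Interpret each constant $a$ as $\pi^{-1}(a)$, and each variable $y$ as $\{(w,f)\in S_X:y\in f\}$. These sets lie in $TX$. We claim that, for $\psi\in\Sigma$ and $(w,f)\in S_X$,
$$(w,f)\models\psi\iff\psi\in f.\tag{4}$$
This holds for variables by definition, and for constants because $Q_f\subseteq P_f$. The induction steps for $\wedge$ and $\vee$ hold because types come from prime filters.

If $(\psi\to\chi)\in f$, every type above $f$ containing $\psi$ contains $\chi$. So $(w,f)\models\psi\to\chi$.

Suppose that $(\psi\to\chi)\notin f$. Then $\chi\notin f$. If $\psi\in f$, the point $(w,f)$ itself refutes the implication. If $\psi\notin f$, the definition of $N_f$ and the fact that $\beta$ is a p-morphism give $(w',g)\ge(w,f)$ in $S_X$ with $\psi\in g$ and $\chi\notin g$. This proves (4).

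Every type contains $\varphi$, so $\varphi=1$ is solved in $TA$. By Lemma 4, this settles the case of $\mathsf{HA}$.

*The case of $\mathsf{KC}$.* We must also check that $\operatorname{Up}(S_X)\in\mathsf{KC}$. Let $(w,f)\in S_X$, and let $w^*$ be the greatest point above $w$. Since $\pi$ is a p-morphism and $F$ is finite, every point above $(w,f)$ lies below a maximal point of $S_X$ of the form $(w^*,g)$.

Truth at a maximal point is classical. So, by (4), $g$ is determined by the constants and variables it contains. The constants are determined by $w^*$. The variables are determined by $f$, which contains $\neg y$ or $\neg\neg y$ for each $y$ because $H\in\mathsf{KC}$. Hence this maximal point is unique, and it is the greatest point above $(w,f)$. ∎

**Lemma 6.** *Every embedding $A\subseteq H$ in $\mathsf{LC}$, $\mathsf{BD}_2$, $\mathsf G_3$ or $\mathsf{BA}$ satisfies the hypothesis of Proposition 3.*

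*Proof.* These varieties are locally finite. So there are finite subalgebras $A_0\subseteq A$ and $H_0\subseteq H$, with $A_0\subseteq H_0$, containing the coefficients and a solution respectively. Let $q:E_0\to B_0$ be dual to $A_0\subseteq H_0$.

For an $A$-algebra $X$, let $\beta:W_X\to B_0$ be the structure map, and put $W_b=\beta^{-1}(b)$. Then $W_b=a\setminus a'$ for the elements $a={\uparrow}b$ and $a'={\uparrow}b\setminus\{b\}$ of $A_0$.

For each $b_0\in B_0$, choose $e_0$ maximal in $q^{-1}(b_0)$. Let $F$ be the disjoint union of the posets ${\uparrow}e_0$. Within one component, choose for each $b\ge b_0$ a minimal element $s(b)$ of ${\uparrow}e_0\cap q^{-1}(b)$. Then
$$f\ge e_0\ \text{ and }\ qf<b\quad\Longrightarrow\quad f\le s(b).\tag{5}$$
This is clear if ${\uparrow}e_0$ is a chain. In $\mathsf{BD}_2$, the hypothesis makes $f$ nonmaximal, so $f=e_0$.

Define a pattern by taking the part of $S_X$ over this component to be
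$$\bigcup_{b\ge b_0}W_b\times\{s(b)\}\ \cup\ \bigcup_{f\ge e_0}(\max W_{qf})\times\{f\}.$$

The map $\pi$ is surjective, since $b_0$ ranges over $B_0$. To see that it is a p-morphism, let $(w,f)\in S_X$ and $w<w'$. If $\beta w=\beta w'$, then $w$ is not maximal in its fibre, so $f=s(\beta w')$. Otherwise $f\le s(\beta w')$ by (5). In both cases $(w,f)\le(w',s(\beta w'))\in S_X$.

The second projection $\pi':S_X\to E_0$ is also a p-morphism. Indeed, if $(w,f)\in S_X$ and $f\le f'$, some $w'\ge w$ lies in $\max W_{qf'}$. Since $q\pi'=\beta\pi$, inverse image under $\pi'$ is a homomorphism $H_0\to TA$ that agrees with $\eta$ on $A_0$. It carries the given solution to one in $TA$.

It remains to check that $\operatorname{Up}(S_X)\in\mathcal V$.

Suppose that $\mathcal V\subseteq\mathsf{LC}$, and let $(w_1,f_1)$ and $(w_2,f_2)$ lie above a common point. We may assume $w_1\le w_2$. If $w_1=w_2$, the two points are comparable. If $w_1<w_2$ in the same fibre, then $f_1=s(\beta w_1)\le f_2$. Otherwise $qf_1<qf_2$, so $f_1<f_2$. Thus principal upsets of $S_X$ are chains.

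Suppose that $\mathcal V\subseteq\mathsf{BD}_2$. An inequality $(w,f)<(w,f')$ in $S_X$ would give $f=e_0<f'$ and $qf'=b_0$, contrary to the choice of $e_0$. So $\pi$ is strictly monotone, and chains in $S_X$ are no longer than chains in $W_X$.

These two observations cover all four varieties, and Lemma 4 applies. ∎

## 6. Proof of Theorem B

Proposition 3 and Lemmas 5 and 6 give all the positive assertions.

Conversely, suppose that all embeddings in a nontrivial variety $\mathcal V$ are effective codescent morphisms. Then the units $X\to H*X$ are injective, so $\mathcal V$ has amalgamation. By Maksimova's theorem, it remains only to exclude $\mathsf{Fork}$.

Consider the posets
$$B=\{0<1\},\qquad E=\{r,l_0,l_1\},\qquad C=\{r_0,r_1,l_0,l_1\},$$
where the strict inequalities in $E$ and $C$ are $r<l_j$ and $r_i<l_j$ for all $i,j$. Their algebras of upsets $A$, $H$ and $D$ lie in $\mathsf{Fork}$.

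Let $\gamma:C\to E$ identify $r_0$ with $r_1$, and let $p:E\to B$ identify $l_0$ with $l_1$. Both are surjective p-morphisms. Let $\epsilon$ be the involution of $E$, and of $C$, that exchanges the subscripts $0$ and $1$. It commutes with $\gamma$.

Let $W$ be dual to an $A$-algebra in $\mathsf{Fork}$, and let $e,e':W\to E$ be morphisms over $B$. If $w$ lies over $1$, both maps are constant on ${\uparrow}w$. If $w$ lies over $0$, both map ${\uparrow}w$ isomorphically onto $E$, because $|{\uparrow}w|\le3$. Hence $W$ is the disjoint union of the clopen upsets
$$W^+(e,e')=\{w:e=e'\text{ on }{\uparrow}w\},\qquad W^-(e,e')=\{w:e=\epsilon e'\text{ on }{\uparrow}w\}.$$

For $c:W\to C$ over $B$, define $e\cdot c$ to be $c$ on $W^+(e,\gamma c)$ and $\epsilon c$ on $W^-(e,\gamma c)$. This operation is natural in $W$ and satisfies the three descent axioms. By the Yoneda lemma, it is a descent datum on $D$.

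Taking $c=\mathrm{id}_C$ and $e=\epsilon\gamma$ shows that every element of $D_0$ is $\epsilon$-invariant. So
$$D_0=\{\emptyset,\{l_0,l_1\},C\}\cong A .$$
Thus $H*D_0\cong H$ has five elements, whereas $D$ has seven. The counit is not an isomorphism, so $A\to H$ is not an effective codescent morphism in $\mathsf{Fork}$. ∎
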